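# BETTI NUMBERS OF DGA RESOLUTIONS BEYOND THE MULTIGRADED CASE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Katthän proved that if the minimal free resolution of a squarefree monomial ideal is a multigraded differential graded algebra (DGA), then its Betti numbers form the $f$-vector of a cone. In particular, $\beta_3\le\beta_2^{3/2}$. We determine what becomes of this bound when the multiplication need not respect the multigrading. In characteristic zero the optimal exponent is $2$, which is also the optimal exponent for arbitrary monomial ideals. Moreover, every Kruskal–Katona inequality except the first fails by a power. The multiplications that we construct respect the standard grading.

We also show, over every field, that a DGA resolution of a squarefree monomial ideal can be made minimal by passing to a larger squarefree ideal with explicitly known Betti numbers.

## INTRODUCTION

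Let $I$ be a squarefree monomial ideal in a polynomial ring $S$ over a field $\Bbbk$. We write $\mathbb F$ for the minimal free resolution of $S/I$ and $\beta_i$ for the rank of $\mathbb F_i$. By Buchsbaum and Eisenbud [BE77], $\mathbb F$ has a graded-commutative multiplication satisfying the Leibniz rule. By Avramov [Avr81], it need not have an associative one. If it does, then $I$ is said to admit a *minimal DGA resolution*.

Katthän [Kat19, Theorem 4.1] showed that the Betti vectors of the squarefree monomial ideals with a multigraded minimal DGA resolution are exactly the $f$-vectors of simplicial cones. (See [HKM10] for earlier work on Betti vectors which are $f$-vectors.) For these ideals, the Kruskal–Katona theorem gives
$$\beta_{i+1}\le\beta_i^{(i+1)/i}.\tag{1}$$
For an arbitrary monomial ideal, [Kat19, Proposition 3.4] yields the weaker bound
$$\beta_3\le\beta_1\beta_2\le\beta_2^2+\beta_2 .\tag{2}$$

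Neither squarefreeness nor associativity can be omitted from Katthän's theorem [Kat19, Example 4.3]. Its remaining hypothesis is that the multiplication respects the multigrading. This is not part of the usual definition of a DGA, see for instance [GMP25, BCM26]. Nor can it be arranged by taking the component of multidegree zero, as this may destroy associativity. Nelson [Nel26] recently removed all grading assumptions from another result of Katthän, the non-existence theorem [Kat19, Theorem 5.1]. This leads to three questions.

(a) Does a squarefree monomial ideal with a minimal DGA resolution have a multigraded one?

(b) Do its Betti numbers at least satisfy (1)?

(c) If not, which exponent between $3/2$ and $2$ bounds $\beta_3$ in terms of $\beta_2$?

We answer (a) over every field, and (b) and (c) in characteristic zero. Our main result is Theorem 5.1. For every $s\ge2$, it provides squarefree monomial ideals with a standard graded minimal DGA resolution and
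$$\beta_1=d^{\,s+o(1)},\qquad \beta_2=d^{\,s+1+o(1)},\qquad \beta_3=d^{\,2s+1+o(1)}\qquad(d\to\infty).$$
These ideals attain the bound $\beta_3\le\beta_1\beta_2$ up to logarithmic factors. So the answer to (c) is $2$, and associativity alone puts no restriction on the growth exponent of $\beta_3$ relative to $\beta_2$ (Corollary 5.2). Further, (1) fails by a power for every $i\ge2$ (Corollary 5.3). We also extend Katthän's theorem to multigraded DGA resolutions which are not minimal (Proposition 5.4). For our ideals, all such resolutions are polynomially larger than the minimal one in homological degree two.

The proof has two independent parts. The first, Theorem 2.1, removes the trivial summands of a DGA resolution. We attach two copies of a simplicial complex and give corresponding facets the same coefficient in every product. This frees one basis element for each pair of facets, and that element can take over the role of a trivial summand. The result may be viewed as a squarefree counterpart of [Kat19, Theorem 2.1], and it already answers (a).

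The second part produces a DGA resolution with few trivial summands in low degrees. We substitute an ideal $\mathfrak c$ with $d$ generators for each variable of a Gorenstein ideal of height three. The main point is that $\mathfrak c$ has a multiplicative resolution in which all products of generators lie in a direct summand of rank $(\log d)^{O(1)}$.

Section 1 fixes the conventions, and Section 2 contains Theorem 2.1. The resolution of $\mathfrak c$ is built in Section 3, and the substitution is carried out in Section 4. In Section 5 we deduce the results on Betti numbers and say what remains open.

## 1. Preliminaries and notation

All polynomial rings carry the standard grading. Unless stated otherwise, all modules, bases, maps and multiplications are homogeneous for this grading, but *not necessarily for the multigrading*. In particular, finitely generated projective modules are free. The homological degree is denoted by $|\cdot|$, and $M[i]_j=M_{i+j}$. For a proper ideal $I\subset S$ we write $\beta_i(I):=\dim_\Bbbk\operatorname{Tor}_i^S(S/I,\Bbbk)$.

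### 1.1. DGA resolutions.

A *DGA* is a complex with a unital, associative and graded-commutative multiplication which satisfies the Leibniz rule, and in which odd elements square to zero. We allow negative homological degrees. A *DGA resolution* of $S/I$ is a DGA $\mathbb G$ over $S$ with $\mathbb G_0=S$ which resolves $S/I$ by finitely generated free modules.

As a complex, $\mathbb G$ is the direct sum of $\mathbb F$ and trivial complexes $0\to Sv'\to Sv\to0$ with $\partial v'=v$. If $S$ has $p\ge1$ variables, then $\mathbb G/(\mathbb G_{>p}+\partial\mathbb G_{p+1})$ is again a DGA resolution. So we can always assume that $\mathbb G$ has length at most $p$, without increasing any rank. For semi-free resolutions of DG modules and their lifting property we refer to [Avr98].

A resolution of $S/I$ of length at most three which starts with $S$ has a DGA structure [BE77, Propositions 1.1 and 1.3]. Indeed, in this case every graded-commutative multiplication satisfying the Leibniz rule is associative. Hence the structure can be chosen multigraded if the resolution is multigraded.

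### 1.2. The Taylor resolution and $f$-vectors.

For a finite family of monomials $m_a$, the Taylor resolution has a basis element $g_\tau$ of multidegree $m_\tau:=\operatorname{lcm}(m_a:a\in\tau)$ for each set $\tau$ of indices. It is a multigraded DGA [Gem76] with
$$\partial g_\tau=\sum_{a\in\tau}\pm\frac{m_\tau}{m_{\tau\setminus a}}\,g_{\tau\setminus a},\qquad g_\tau g_{\tau'}=\begin{cases}\pm\gcd(m_\tau,m_{\tau'})\,g_{\tau\cup\tau'}&\text{if }\tau\cap\tau'=\emptyset,\\0&\text{otherwise.}\end{cases}$$
It shows that the Betti numbers in the multidegree of a monomial $\mu$ depend only on the generators dividing $\mu$.

For a simplicial complex $\Delta$, we write $f_i(\Delta)$ for the number of faces with $i$ vertices. The Kruskal–Katona theorem implies $f_{i+1}\le f_i^{(i+1)/i}$.

### 1.3. Crossed modules.

A *crossed module* consists of a DGA $\mathcal A$, a DG $\mathcal A$-module $\mathcal O$ and an $\mathcal A$-linear chain map $\psi:\mathcal O\to\mathcal A$ such that
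$$\psi(o)\,o'=(-1)^{|o||o'|}\psi(o')\,o\qquad\text{for }o,o'\in\mathcal O.$$
Herzog and Takayama [HT02] used this identity to put DGA structures on mapping cones. We only need it in characteristic zero. There, $oo':=\psi(o)o'$ makes $\mathcal A\oplus\mathcal O$ a DGA, and $\pi(a+o):=a+\psi(o)$ is an idempotent DGA endomorphism. Note that $(o-\pi o)\,o'=0$.

## 2. Making a DGA resolution minimal

In this section the field is arbitrary. We show that trivial summands can be exchanged for facets of a simplicial complex.

**Theorem 2.1.** *Let $I\subset S$ be a proper squarefree monomial ideal and let $\mathbb G$ be a DGA resolution of $S/I$ of finite length. Let $p_1,p_2,\dots$ be non-negative integers, almost all zero, with*
$$\binom{p_j}{j}\ge\operatorname{rank}\mathbb G_j-\beta_j(I)\qquad\text{for all }j\ge1.$$
*Then there is a squarefree monomial ideal $I'$ in a larger polynomial ring $S'$ which admits a minimal DGA resolution and satisfies*
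$$\sum_i\beta_i(I')\,t^i=(1+t)\Big(\sum_i\beta_i(I)\,t^i+2\sum_{j\ge1}\sum_{i=1}^{j}\binom{p_j}{i}t^i\Big).$$

The proof uses the following lemma, which builds a DGA from a product that satisfies the Leibniz rule only modulo an ideal.

**Lemma 2.2.** *Let $D$ be a graded-commutative $S'$-algebra and $\delta$ a linear map of homological degree $-1$ with $\delta^2=0$. Let $D'\subseteq D$ be an ideal with $\delta D'\subseteq D'$ which contains all the elements*
$$\operatorname{err}(y,y'):=(\delta y)y'+(-1)^{|y|}y\,\delta y'-\delta(yy').$$
*Give $\Lambda(\theta)\otimes D$, where $|\theta|=1$, the differential with $\partial\theta=1$ and $\partial D=0$. Then*
$$\mathbb D:=\{y+\theta z:\ y,z\in D,\ z-\delta y\in D'\}$$
*is a DG subalgebra, and $H(\mathbb D)\cong H(D/D',\delta)$.*

*Proof.* Let $z=\delta y+n$ and $z'=\delta y'+n'$ with $n,n'\in D'$. Then $(y+\theta z)(y'+\theta z')=yy'+\theta z''$, where
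$$z''-\delta(yy')=\operatorname{err}(y,y')+ny'+(-1)^{|y|}yn'\in D'.\tag{3}$$
Put $[y]:=y+\theta\delta y$. Then $\mathbb D=[D]\oplus\theta D'$, and
$$\partial[y]=[\delta y],\qquad\partial(\theta n)=[n]-\theta\delta n.\tag{4}$$
So $\mathbb D$ is the mapping cone of the inclusion $(D',\delta)\to(D,\delta)$. □

*Proof of Theorem 2.1.* Choose a basis of $\mathbb G$ consisting of a basis of $\mathbb F$ and of pairs $v',v$ with $\partial v'=v$. Below, $v$ always runs over the second members of these pairs. Let $\ell$ exceed the internal degrees of all basis elements.

*Step 1: The ideal.* Let $\Gamma_j$ consist of the subsets of size at most $j$ of a set of size $p_j$. Let $\Gamma$ be the disjoint union of two copies of $\bigsqcup_j\Gamma_j$. For a nonempty facet $f$, let $\bar f$ be the corresponding facet of the other copy.

We obtain $S'$ by adjoining to $S$:

- a variable $u$, and a variable $u_f$ for each nonempty facet $f$;
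- $\ell$ variables for each vertex $a$, whose product we call $x_a$;
- $\ell\cdot\operatorname{length}\mathbb G$ further variables, whose product we call $T$.

Put $U:=T\prod_fu_f$ and $w:=uU$. For a nonempty face $\tau$ let $u_\tau:=\prod_{f\supseteq\tau}u_f$, and let $u_\emptyset:=w$. Define
$$m_\tau:=\frac{w}{u_\tau}\prod_{a\in\tau}x_a\quad(\tau\in\Gamma),\qquad I':=(w)+UI+(m_a:a\text{ a vertex of }\Gamma).$$
Then $I'$ is squarefree and $m_\tau=\operatorname{lcm}(m_a:a\in\tau)$.

*Step 2: A DGA resolution.* Let
$$D:=(\mathbb G_{\ge1}\otimes_SS')\oplus\bigoplus_{\tau\in\Gamma}S'g_\tau,\qquad D':=u(\mathbb G_{\ge1}\otimes_SS')\oplus\bigoplus_{\tau\in\Gamma}S'u_\tau g_\tau,$$
where $g_\emptyset=1$ and $|g_\tau|=\#\tau$. The internal degree of $g_\tau$ is $\deg m_\tau$, that of $\theta$ is zero, and the internal degrees of $\mathbb G_{\ge1}$ are raised by $\deg U$.

Let $\delta$ be the Taylor differential on the $g_\tau$, the differential of $\mathbb G$ on $\mathbb G_{\ge2}$, and $U$ times the differential of $\mathbb G$ on $\mathbb G_1$. Then $\delta^2=0$. Also $\delta D'\subseteq D'$, because
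$$\delta(u_\tau g_\tau)=\sum_{a\in\tau}\pm x_a\,u_{\tau\setminus a}\,g_{\tau\setminus a}.\tag{5}$$

We first define an auxiliary product $\circ$ on $D_+:=D_{\ge1}$. On $\mathbb G_{\ge1}$ it is $U$ times the product of $\mathbb G$. The product $g_\tau\circ g_{\tau'}$ is the Taylor product if $\tau\cup\tau'\in\Gamma$, and zero otherwise. Mixed products are zero. This product is associative and graded-commutative, and $D'$ is an ideal for it.

Its error terms lie in $D'$, as we check on basis elements.

- For two elements of $\mathbb G_{\ge1}$, and for $g_\tau,g_{\tau'}$ with $\tau\cup\tau'\in\Gamma$, the error is zero.
- For $y\in\mathbb G_{\ge1}$ and $g_\tau$, the error consists of a multiple of $Ug_\tau$ if $|y|=1$, and of $\pm m_ay$ if $\tau=\{a\}$. Both lie in $D'$.
- If $\tau\cup\tau'\notin\Gamma$, then the error is a sum of terms $\pm(m_\tau m_{\tau'}/m_\sigma)g_\sigma$ with $\emptyset\ne\sigma\in\Gamma$. A facet $f\supseteq\sigma$ does not contain both $\tau$ and $\tau'$. So $u_f$ divides $m_\tau m_{\tau'}$ but not $m_\sigma$, and the term lies in $D'$.

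Now we break the multigrading. Let $\rho$ be the linear map with $\rho(g_f)=g_{\bar f}$ for all nonempty facets $f$, which vanishes on the other basis elements. Define
$$yy':=(1+\rho)(y\circ y')\qquad\text{for }y,y'\in D_+ .$$
Since $g_f\circ D_+=0$, this product is again associative. The coefficient of $g_f$ in any product $y\circ y'$ is divisible by $u_{\bar f}$, because $f\cap\bar f=\emptyset$. So the two products agree modulo $D'$, and Lemma 2.2 applies to the new one. Let $\mathbb D$ be the resulting DGA.

We denote coordinate functions by a star and put $\lambda_f:=g_f^*-g_{\bar f}^*$. The definitions and the list above show that, for $y,y'\in D_+$,
$$\lambda_f(yy')=0,\qquad v^*(yy')\in(U),\qquad v^*(\operatorname{err}(y,y'))\in uT\cdot\big(v^*(y),v^*(y')\big).\tag{6}$$

Next we compute $H(D/D')$. Consider the subcomplex spanned by the $g_\tau$, in the multidegree of a monomial $\mu$. It is zero if $w\mid\mu$. Otherwise it has one basis element for each $\tau\in\Gamma$ with $m_\tau\mid\mu$. In this case, fix a variable of $w$ that does not divide $\mu$. If $m_a\mid\mu$, then this variable is $u_f$ for a facet $f\ni a$. So the vertices $a$ with $m_a\mid\mu$ lie in a common facet, and we obtain the augmented chain complex of a simplex. Thus the only homology of the subcomplex is $S'/(w,m_a:a)$, in degree zero.

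The quotient complex is $\mathbb G_{\ge1}\otimes S'/(u)$. Its only homology is the ideal $I\cdot S'/(u)$, in degree one. The connecting map is multiplication by $U$, and it is injective because $(w,m_a:a)\subseteq(u)$. Hence $\mathbb D$ resolves $S'/I'$.

Let $\mathbb E\subseteq\mathbb D$ be spanned by all $[v],[v'],\theta uv,\theta uv'$. By (4) and (5), $\mathbb E$ is an exact direct summand and $\mathbb D/\mathbb E$ is minimal. Counting its basis gives the formula for the Betti numbers.

*Step 3: A complement of $\mathbb E$.* For each $v$ choose facets $f(v)$ and $f'(v)$ of sizes $|v|$ and $|v|+1$ in the first copy, all distinct. This requires $\operatorname{rank}\mathbb G_j-\beta_j(I)$ facets of size $j$, so it is possible. Define linear forms on $\mathbb D$ by
$$\varphi_v(y+\theta z):=v^*(y)-t_v\,u_{f'(v)}\,\lambda_{f(v)}(y),\qquad\varphi'_v(y+\theta z):=\frac{v^*(z-\delta y)}{u}-t'_v\,\lambda_{f'(v)}(y).$$
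Here $t_v$ and $t'_v$ are divisors of $T$ of degrees $|v|\ell-\deg v-1$ and $(|v|+1)\ell-\deg v-1$, with $\deg v$ taken in $\mathbb G$. This makes both forms homogeneous.

Let $\varphi$ run over all these forms. The map $\Phi(h):=(\varphi(h),\varphi(\partial h))_\varphi$ is a chain map from $\mathbb D$ to a sum of trivial complexes. We have
$$\varphi_v[v]=\varphi_v(\partial[v'])=\varphi'_v(\theta uv)=1,\qquad\varphi_v'[v']=0,\qquad\varphi'_v(\partial(\theta uv'))=-1,$$
and the forms belonging to $v$ vanish on the summands of $\mathbb E$ belonging to the other pairs. So $\Phi|_{\mathbb E}$ is an isomorphism. Therefore $\mathbb F':=\ker\Phi\cong\mathbb D/\mathbb E$ is a minimal free resolution of $S'/I'$.

*Step 4: The multiplication.* To $\varphi=\varphi_v$ or $\varphi'_v$ we attach the cycle $c_\varphi:=u_fg_f\in\mathbb D$, where $f=f(v)$ or $f'(v)$, respectively. Then $\theta c_\varphi\in\mathbb D$, and all our forms vanish on it. The only form that does not vanish on $c_\varphi$ is $\varphi$, and
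$$\varphi_v(c_{\varphi_v})=-t_vu_{f'(v)}u_{f(v)},\qquad\varphi'_v(c_{\varphi'_v})=-t'_vu_{f'(v)}.$$

Let $Q$ be the field of fractions of $S'$. Since $g_fD_+=0$, the elements $c_\varphi$ and $\theta c_\varphi$ span a DG ideal $\mathcal J$ of $\mathbb D\otimes Q$. The restriction of $\Phi\otimes Q$ to $\mathcal J$ is an isomorphism. Hence $\mathbb F'\otimes Q\cong(\mathbb D\otimes Q)/\mathcal J$ is a DGA, with the product
$$h*h'=hh'-\sum_\varphi\frac{\varphi(hh')\,c_\varphi+\varphi(\partial(hh'))\,\theta c_\varphi}{\varphi(c_\varphi)}.$$

It remains to show that $\mathbb F'*\mathbb F'\subseteq\mathbb F'$. By the Leibniz rule, it suffices that $\varphi(c_\varphi)$ divides $\varphi(hh')$ for all homogeneous $h=y+\theta z$ and $h'=y'+\theta z'$ in $\mathbb F'$. If one of them is a scalar, then $\varphi(hh')=0$. So assume $y,y'\in D_+$.

By (6) we have $\varphi_v(hh')\in(U)$, which suffices. For $\varphi'_v$ we use (3). The $v$-coordinates of $ny'$ and $yn'$ are divisible by $w=uU$, so (6) gives
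$$\varphi'_v(hh')\in(U)+T\cdot\big(v^*(y),v^*(y')\big).$$
Finally, $\varphi_v(h)=\varphi_v(h')=0$ shows that $u_{f'(v)}$ divides $v^*(y)$ and $v^*(y')$. Hence $Tu_{f'(v)}$ divides $\varphi'_v(hh')$. □

The next example answers question (a).

**Example 2.3.** Let $I=(x_1x_2,x_2x_3,x_3x_4,x_4x_5,x_5x_6)$, which has no minimal DGA resolution [Avr81], [Kat19, Example 3.8]. Apply Theorem 2.1 to its Taylor resolution. The resulting ideal $I'$ has a minimal DGA resolution, but no multigraded one. Indeed, a multigraded structure would restrict to the multidegrees that involve neither $u$ nor the variables of the monomials $x_a$ from Step 1. This part is the minimal resolution belonging to $UI$. Setting the variables of $U$ equal to $1$ would give a minimal DGA resolution of $S/I$.

## 3. A crossed module with small products

From now on $\operatorname{char}\Bbbk=0$. Let $r\ge2$ and $d:=2^r$. Put
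$$S_0:=\Bbbk[y_{i,j,\epsilon}:1\le i\le r,\ 1\le j\le3,\ \epsilon\in\{0,1\}],\qquad\mathfrak b:=(y_{i,j,0}\,y_{i,j',1}:\text{all }i,j,j'),$$
and $R:=S_0/\mathfrak b$. Let $\mathfrak c\subseteq R$ be generated by the $d$ squarefree monomials
$$z_\kappa:=\prod_{i,j}y_{i,j,\kappa_i},\qquad\kappa\in\{0,1\}^r.$$

The ring $R$ embeds into $\tilde R:=\prod_\kappa R_\kappa$, where $R_\kappa$ is the polynomial ring in the variables dividing $z_\kappa$. Consider
$$e_j:=\prod_{i=1}^r(y_{i,j,0}+y_{i,j,1}),\qquad j=1,2,3.$$
The image of $e_j$ in $R_\kappa$ is $\prod_iy_{i,j,\kappa_i}$, and this monomial vanishes in all other factors. Hence $e_1,e_2,e_3$ is a regular sequence on $\tilde R$, and
$$e_j\tilde R\subseteq R,\qquad e_1e_2e_3\tilde R=\mathfrak c.$$
It follows that $x\mapsto(e_1x,e_2x,e_3x)$ is an isomorphism
$$\tilde R\cong\{(x_1,x_2,x_3)\in R^3:e_ix_j=e_jx_i\text{ for all }i,j\}.\tag{7}$$

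The essential feature of the following result is that the bound for the rank of $\mathcal K^N$ has no factor $d$.

**Proposition 3.1.** *There is a crossed module $\psi:\mathcal O\to\mathcal A$ over $S_0$ in non-negative homological degrees, together with subcomplexes $1\in\mathcal A^1\subseteq\mathcal A^2\subseteq\cdots$ and $\mathcal O^1\subseteq\mathcal O^2\subseteq\cdots$ and $S_0$-submodules $\mathfrak j\subseteq\mathcal A_0$ and $\mathcal H,\mathcal K\subseteq\mathcal O_0$, with the following properties. Here $c$ is an absolute constant.*

*(i) $\mathcal A^N\mathcal A^{N'}\subseteq\mathcal A^{N+N'}$, $\mathcal A^N\mathcal O^{N'}\subseteq\mathcal O^{N+N'}$ and $\psi(\mathcal O^N)\subseteq\mathcal A^N$.*

*(ii) $\mathcal A^N$ and $\mathcal O^N$ are free resolutions of $R=R\cdot1$ and $\mathfrak c$, and $\psi$ induces the inclusion. The quotients $\mathcal A^{N+1}/\mathcal A^N$ and $\mathcal O^{N+1}/\mathcal O^N$ are exact complexes of free modules.*

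*(iii) $\operatorname{rank}\mathcal A^N_j\le N^5r^{c(j+1)}$ and $\operatorname{rank}\mathcal O^N_j\le dN^5r^{c(j+1)}$.*

*(iv) $\mathfrak j$ is an ideal of $\mathcal A_0$ with $\mathcal A_0=S_0\oplus\mathfrak j$, $\psi(\mathcal O_0)\subseteq\mathfrak j$ and $\mathfrak j\,\mathcal O_0\subseteq\mathcal K$.*

*(v) $\mathcal H\subseteq\mathcal O_0^1$ has rank at most $d$ and maps onto $\mathfrak c$. The module $\mathcal K^N:=\mathcal K\cap\mathcal O^N$ has rank at most $N^5r^c$. Some basis of $\mathcal O^N_0$ contains both a basis of $\mathcal H$ and a basis of $\mathcal K^N$.*

We first make a universal construction, using Sullivan's polynomial differential forms [Sul77] and Whitney's elementary forms [Whi57]. Let
$$\Omega:=\Bbbk[t_1,t_2,t_3,\mathrm dt_1,\mathrm dt_2,\mathrm dt_3]\big/\big(\textstyle\sum t_j-1,\ \sum\mathrm dt_j\big)$$
be the DGA of forms on a triangle, with $p$-forms in homological degree $-p$. We filter it by *weight*, giving weight one to each $t_j$ and $\mathrm dt_j$. Put $\xi:=t_1\mathrm dt_2$ and $P:=\Bbbk[E_1,E_2,E_3]$.

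We define subcomplexes $A=\bigoplus_aE^aA(a)$ and $\mathfrak i=\bigoplus_aE^a\mathfrak i(a)$ of $P\otimes\Omega$, where $a\in\mathbb N^3$. For $a\neq0$ let
$$A(a):=\Omega,\qquad\mathfrak i(a):=\{\omega\in\Omega:\omega\text{ restricts to zero on the edge }t_j=0\text{ whenever }a_j=0\}.$$
For $a=0$ let
$$A(0):=\Bbbk\oplus\Bbbk\xi\oplus\Bbbk\,\mathrm d\xi,\qquad\mathfrak i(0):=\Bbbk\,\mathrm d\xi.$$
All products of $\xi$ and $\mathrm d\xi$ vanish, and $\mathrm d\xi$ restricts to zero on every edge. So $A$ is a DGA over $P$, and $\mathfrak i$ is a DG ideal.

The coefficient of $1\in A(0)$ is a DGA map $\chi:A\to\Bbbk$ that kills $\mathfrak i$ and the $E_j$. The coefficient of $\mathrm d\xi\in\mathfrak i(0)$ is a chain map
$$\iota:\mathfrak i\to\Bbbk[2].$$
It is $A$-linear if $A$ acts on $\Bbbk$ through $\chi$.

Put $Z:=E_1E_2E_3$. Let $L\subseteq\mathfrak i$ be the free $P$-module spanned by $\mathrm d\xi$ and the forms
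$$\omega_j:=\frac Z{E_j}\,t_j,\qquad\omega_{ij}:=\frac Z{E_iE_j}\,(t_i\,\mathrm dt_j-t_j\,\mathrm dt_i)\quad(i\ne j).$$
We have $\mathrm d\omega_j=\sum_{i\neq j}E_i\omega_{ij}$, and $\mathrm d\omega_{ij}=\pm2E_l\,\mathrm d\xi$ for $\{i,j,l\}=\{1,2,3\}$. So $L$ is the Koszul cochain complex of $E_1,E_2,E_3$ without its first term. Its homology is $PZ$ in degree $0$, where $Z=\sum E_j\omega_j$, and $\Bbbk\,\mathrm d\xi$ in degree $-2$.

**Lemma 3.2.** *For $2\le m\le\infty$, let $A_{(m)}$ and $\mathfrak i_{(m)}$ be the parts of weight at most $m$. The inclusions $P\subseteq A_{(m)}$ and $L\subseteq\mathfrak i_{(m)}$ are quasi-isomorphisms.*

*Proof.* We treat each $a$ separately. The case $a=0$ is clear. For $a\ne0$, at most two edges occur in the definition of $\mathfrak i(a)$. Use two of the $t_j$ as coordinates, so that these edges are coordinate axes.

Contraction with the Euler vector field preserves $\mathfrak i(a)$ and the weight. Its graded commutator with $\mathrm d$ multiplies a homogeneous form by its weight. As $\operatorname{char}\Bbbk=0$, the homology consists of the constants. The nonzero constants lie in $\mathfrak i(a)$ exactly when $Z\mid E^a$. □

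*Proof of Proposition 3.1.* *Step 1: Base change.* Let $G$ be the Taylor resolution of $R$ over $S_0$, on the $9r$ generators of $\mathfrak b$. For a DG $P$-module $M$ put
$$M^\sharp:=G\otimes_\Bbbk\Lambda(\zeta_1,\zeta_2,\zeta_3)\otimes_\Bbbk M,\qquad\partial\zeta_j=e_j-E_j.$$
The $E_j$ and $\zeta_j$ have internal degree $r$, and $\Omega$ has internal degree zero.

The complex $M^\sharp$ consists of free $S_0$-modules. As $M^\sharp=P^\sharp\otimes_PM$ and $P^\sharp$ is a bounded complex of free $P$-modules, the functor $\sharp$ preserves quasi-isomorphisms. The map $P^\sharp\to R$ with $E_j\mapsto e_j$ is a quasi-isomorphism.

By Lemma 3.2, $A^\sharp$ therefore has homology $R$, and $\mathfrak i^\sharp$ has the homology of $R\otimes_PL$. By (7), $H_0(\mathfrak i^\sharp)\cong\tilde R$, with the class of $Z$ corresponding to $1$. The inclusion $\mathfrak i^\sharp\subseteq A^\sharp$ induces an $R$-linear map $\tilde R\to R$ with $1\mapsto e_1e_2e_3$. Since $e_1$ is a nonzerodivisor and $e_1\tilde R\subseteq R$, this map is multiplication by $e_1e_2e_3$. Thus
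$$H_0(\mathfrak i^\sharp)\xrightarrow{\ \sim\ }\mathfrak c\subseteq R=H_0(A^\sharp).\tag{8}$$

*Step 2: The filtration.* For $M=A$ or $\mathfrak i$ and $N\ge1$, let $F^NM^\sharp$ be spanned over $G$ by those elements $\zeta_J\otimes E^a\omega$ for which both $\#J+a_1+a_2+a_3$ and the weight of $\omega$ are at most $3N$. This is a multiplicative filtration by subcomplexes with free quotients. In homological degree $j\geq0$, the rank of $F^NM^\sharp$ is $O(N^5(12r)^{j+2})$.

The inclusion $F^NM^\sharp\subseteq M^\sharp$ is a quasi-isomorphism. Indeed, by Lemma 3.2 we may first replace $M$ by $M_{(3N)}$. Now filter by $\#J+a_1+a_2+a_3$. The $m$-th quotient is the tensor product of $G$ with the degree $m$ part of the Koszul complex of $M_{(3N)}$ on $E_1,E_2,E_3$. It is exact for $m\ge3$, because $P$ and $L$ have bases of $E$-degree at most two.

*Step 3: An auxiliary module.* Let $B:=\Bbbk^\sharp$, the Koszul complex of $e_1,e_2,e_3$ over $G$. Then $H_i(B)=0$ for $i\ge3$, and $H_2(B)\cong\tilde R/R$ by (7). Put $q:=12r$. We have $\operatorname{rank}B_j\le q^j$. Each $R_\kappa$ is resolved by a Koszul complex on $3r$ variables, so the $j$-th Betti number of the $S_0$-module $\tilde R/R$ is at most $d\binom{3r}{j}+\operatorname{rank}G_{j-1}\le dq^j$.

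We build a semi-free resolution $\mathcal M\to H_2(B)$ over $B$, one degree at a time. Suppose that the generators of degree less than $j$ have been adjoined, and that the mapping cone has no homology below degree $j$. We adjoin one generator of degree $j$ for each minimal generator of its $j$-th homology. Let $n_j$ be their number. Then $n_0\le d-1$. Applying $-\otimes^{\mathbf L}_{S_0}\Bbbk$ to the cone gives
$$n_j\le dq^j+\sum_{i<j}n_i\,q^{j-1-i}.$$
By induction $n_j\le d(2q)^j$. Hence
$$\operatorname{rank}\mathcal M_0\le d-1,\qquad\operatorname{rank}\mathcal M_j\le2d(2q)^j.$$

The DG submodule $Z_2(B)\oplus B_{\ge3}$ maps onto $H_2(B)[-2]$ by a quasi-isomorphism. So the resolution lifts to a $B$-linear chain map $\mathcal M[-2]\to B$. Its mapping cone $B'=B\oplus\mathcal M[-3]$ has $H_i(B')=0$ for $i\ge2$.

*Step 4: The crossed module.* Let $A^\sharp$ act on $B'$ through $\chi^\sharp:A^\sharp\to B$. Let $\hat{\mathcal K}$ and $\hat{\mathcal O}$ be the shifted mapping cones of $\iota^\sharp:\mathfrak i^\sharp\to B[2]$ and of its composite with $B[2]\subseteq B'[2]$:
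$$\hat{\mathcal K}=\mathfrak i^\sharp\oplus B[3]\ \subseteq\ \hat{\mathcal O}=\mathfrak i^\sharp\oplus B'[3],\qquad\hat{\mathcal O}/\hat{\mathcal K}\cong\mathcal M.$$
Let $\psi:\hat{\mathcal O}\to\mathfrak i^\sharp\subseteq A^\sharp$ be the projection. The ideal $\mathfrak i^\sharp\subseteq\ker\chi^\sharp$ annihilates $B'$. Hence $\psi(o)o'$ is the element $\psi(o)\psi(o')$ of the first summand, and $\psi$ is a crossed module.

The map $\iota$ is an isomorphism on $H_{-2}$, so its shifted cone is quasi-isomorphic to the subcomplex $PZ$. Thus $\hat{\mathcal K}$ has homology only in degree zero, where it is generated by $Z$. Consequently, $\hat{\mathcal O}$ has homology only in degree zero. As $H_3(B')=H_2(B')=0$, the map $H_0(\hat{\mathcal O})\to H_0(\mathfrak i^\sharp)$ is an isomorphism. By (8), $\psi$ identifies $H_0(\hat{\mathcal O})$ with $\mathfrak c$. By Step 2, the same statements hold for
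$$F^N\hat{\mathcal K}:=F^N\mathfrak i^\sharp\oplus B[3],\qquad F^N\hat{\mathcal O}:=F^N\mathfrak i^\sharp\oplus B'[3].$$

Define $\mathcal A,\mathcal O,\mathcal A^N,\mathcal O^N$ from $A^\sharp,\hat{\mathcal O},F^NA^\sharp,F^N\hat{\mathcal O}$ by discarding the negative degrees and keeping only the cycles in degree zero. All complexes involved, including the quotients of the filtration, are free, bounded below and exact in negative degrees. So their modules of degree zero cycles are direct summands, and taking these cycles preserves our short exact sequences. This proves (i)–(iii).

*Step 5: Degree zero.* Put $\mathfrak j:=\mathcal A_0\cap\ker\chi^\sharp$ and $\mathcal K:=Z_0(\hat{\mathcal K})$. Since $B_0=S_0$ and $\mathfrak j$ annihilates $B'$, property (iv) holds. The rank of $\mathcal K^N$ is at most $\operatorname{rank}(F^N\mathfrak i^\sharp)_0+\operatorname{rank}B_3$. For every $N$ there is an exact sequence
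$$0\to\mathcal K^N\to\mathcal O_0^N\to\mathcal M_0\to0.$$
Let $\mathcal H$ be spanned by $Z\in\mathcal K^1$ and by lifts to $\mathcal O_0^1$ of a basis of $\mathcal M_0$. It maps onto $H_0(\mathcal O)$, because $Z$ generates $H_0(\hat{\mathcal K})$. The element $Z$ is part of a basis of $(F^N\hat{\mathcal K})_0$, hence of a basis of $\mathcal K^N$. Adding the chosen lifts to the latter basis proves (v). □

## 4. Small DGA resolutions

Fix $s\ge2$ and put $n:=2s+1$. For each $b\in\mathbb Z/n$ take a copy of $S_0$, with its ideal $\mathfrak b_b$ and its monomials $z_{b,\kappa}$. Let $S$ be the tensor product of these copies, and define the squarefree monomial ideal
$$I:=\sum_{b}\mathfrak b_b+\sum_{a\in\mathbb Z/n}\ \prod_{b=a+1}^{a+s}\big(z_{b,\kappa}:\kappa\in\{0,1\}^r\big).$$
From now on, $c$ denotes constants that depend only on $s$.

**Proposition 4.1.** *We have $\beta_1(I)\ge d^s$, $\beta_2(I)\ge d^{s+1}$ and $\beta_3(I)\ge d^n$. Moreover, $S/I$ has a DGA resolution $\mathbb G$ of length at most $6rn$ with*
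$$\operatorname{rank}\mathbb G_1\le d^sr^c,\qquad\operatorname{rank}\mathbb G_2\le d^{s+1}r^c,\qquad\operatorname{rank}\mathbb G_3\le d^n+d^{s+2}r^c,$$
*and $\operatorname{rank}\mathbb G_j\le d^nr^{cj}$ for all $j\ge1$.*

We will find $\mathbb G$ inside a DGA of infinite rank by means of the next lemma.

**Lemma 4.2.** *Let $X$ be a DGA over $S$ with subcomplexes $1\in X^1\subseteq X^2\subseteq\cdots$. Assume that each $X^N$ is a resolution of $(S/I)\cdot1$ by finitely generated free modules, and that $X^1_0/S$ and all $X^{N+1}/X^N$ are free. Let $Y_0:=S$, and for $j\ge1$ let $Y_j\subseteq X^j_j$ be submodules such that*
$$X^j_j/Y_j\text{ is free},\qquad Y_j+\partial X^j_{j+1}=X^j_j,\qquad Y_iY_j\subseteq Y_{i+j}.$$
*Then $\mathbb G_0:=S$ and $\mathbb G_j:=\{y\in Y_j:\partial y\in Y_{j-1}\}$ define a DGA resolution of $S/I$.*

*Proof.* By the Leibniz rule, $\mathbb G$ is a DG subalgebra. Put $V:=\partial X^j_j=\partial Y_j$. Then $\partial\mathbb G_j=V\cap Y_{j-1}$. This is $I$ if $j=1$, and it is the module of cycles in $\mathbb G_{j-1}$ if $j\ge2$. So $\mathbb G$ has the correct homology.

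As $Y_j/\mathbb G_j\cong V/(V\cap Y_{j-1})$, it remains to see that the latter module is free. For $j=1$ it is isomorphic to $X^1_0/S$. For $j\ge2$ put $V':=Z_{j-1}(X^{j-1})$. Then $V'/(V\cap Y_{j-1})\cong X^{j-1}_{j-1}/Y_{j-1}$ is free. Also $V/V'$ is free, being a module of cycles of the split exact complex $X^j/X^{j-1}$. □

*Proof of Proposition 4.1.* *Step 1: The polygon.* Label the vertices of an $n$-gon by the cyclic intervals of length $s$ in $\mathbb Z/n$, its edges by those of length $s+1$, and its $2$-cell by $\mathbb Z/n$. Let $C$ be the augmented cellular chain complex, with the empty cell in degree zero. For a cell $g$ we write $W_g$ for its label, so that
$$\#W_g=0,\ s,\ s+1,\ n\qquad\text{for}\qquad|g|=0,\ 1,\ 2,\ 3.$$

Let $C_W$ be spanned by the cells with $W_g\subseteq W$. A proper subset $W$ has at most one maximal interval of length at least $s$, so its nonempty cells form a path or there are none. Hence $C_W$ is exact if $W$ contains an interval of length $s$, and $C_W=\Bbbk$ otherwise.

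Thus the polygon supports a cellular resolution [BS98] of the ideal generated by the products of $s$ cyclically consecutive variables out of $n$. It is the familiar minimal resolution of this Gorenstein ideal. Having length three, it carries a multigraded DGA structure. Setting the variables equal to $1$ makes $C$ a DGA with $C_WC_{W'}\subseteq C_{W\cup W'}$.

For any choice of $(\kappa_b)_b$, the generators of $I$ dividing $\prod_bz_{b,\kappa_b}$ arise from this Gorenstein ideal by substituting the pairwise coprime monomials $z_{b,\kappa_b}$ for the variables. So $I$ has a nonzero Betti number in homological degree $|g|$ and multidegree $\prod_{b\in W_g}z_{b,\kappa_b}$. This proves the lower bounds.

*Step 2: Substitution.* Take a copy of the crossed module of Proposition 3.1 for each $b$. Their tensor product over $\Bbbk$ decomposes as
$$\bigotimes_b(\mathcal A\oplus\mathcal O)=\bigoplus_{W\subseteq\mathbb Z/n}M_W,$$
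where $M_W$ has the factor $\mathcal O$ in the positions $b\in W$ and the factor $\mathcal A$ elsewhere. Let $\pi_b$ be the endomorphism $\pi$ of Section 1.3 in position $b$, and put $\pi_W:=\prod_{b\in W}\pi_b$.

Since $M_WM_{W'}\subseteq M_{W\cup W'}$, the complex $\bigoplus_WM_W\otimes C_W$ is a DGA. The elements
$$(m-\pi_bm)\otimes g\qquad(m\in M_W,\ b\in W,\ g\in C_{W\setminus b})$$
span a DG ideal. Indeed, the product of such an element with $M_{W'}\otimes C_{W'}$ is zero if $b\in W'$, and consists of sums of elements of the same form if $b\notin W'$. The quotient by this ideal is a DGA
$$X=\bigoplus_gM_{W_g}\otimes g,$$
in which $m\otimes g$, for $m\in M_W$, is identified with $\pi_{W\setminus W_g}(m)\otimes g$.

Define $M_W^N$ and $X^N$ by using $\mathcal A^N$ and $\mathcal O^N$ in all positions. Then $X^N$ is a subcomplex, $X^NX^{N'}\subseteq X^{N+N'}$, and the quotients $X^{N+1}/X^N$ and $X^1_0/S$ are free.

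By the Künneth formula, $M^N_W$ resolves the monomial ideal $\mathfrak c_W:=\prod_{b\in W}\mathfrak c_b$ of $R^{\otimes n}$. Filtering by $|g|$ shows that $X^N\to\bigoplus_g\mathfrak c_{W_g}\otimes g$ is a quasi-isomorphism. In the multidegree of a nonzero monomial $\mu\in R^{\otimes n}$, the target is $C_W$ with $W=\{b:\mu\in\mathfrak c_b\}$. By Step 1, $X^N$ resolves $S/I$.

*Step 3: The modules $Y_j$.* For a cell $g$ and a set $J\subseteq\mathbb Z/n$, let $V^N(g,J)\subseteq(M^N_{W_g})_0$ be the tensor product with the following factor in position $b$:

| | $b\in W_g$ | $b\notin W_g$ |
|---|---|---|
| $b\notin J$ | $\mathcal H$ | $S_0$ |
| $b\in J$ | $\mathcal K^N$ | $\mathfrak j\cap\mathcal A^N$ |

We claim that
$$\big(V^N(g,J)\otimes g\big)\big(V^{N'}(g',J')\otimes g'\big)\subseteq\sum_{g''}V^{N+N'}(g'',J'')\otimes g''.\tag{9}$$
Here $W,W',W''$ denote the labels of $g,g',g''$, the sum runs over the cells with $|g''|=|g|+|g'|$ and $W''\subseteq W\cup W'$, and
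$$J'':=J\cup J'\cup(W\cap W')\cup\big((W\cup W')\setminus W''\big).$$
We check this in each position $b$, using Proposition 3.1(iv).

- If $b\notin J''$, then one factor is a scalar. The other lies in $\mathcal H$ if $b\in W''$, and is a scalar if $b\notin W''$.
- If $b\in J''\setminus W''$, then at least one factor lies in $\mathcal O_0$ or in $\mathfrak j$. So $\pi$ maps the product into $\mathfrak j$.
- If $b\in J''\cap W''$, we may assume $b\in W$. If $b\in W'\cup J'$, then the second factor acts through $\mathfrak j$. Otherwise it is a scalar and $b\in J$. In both cases the product lies in $\mathcal K$.

For a vertex $g$ put $V_g:=V^1(g,\emptyset)$. For $|g|=j\in\{2,3\}$ put
$$V_g:=V^j(g,\emptyset)+\sum_{\#J\ge s-1}V^j(g,J).$$
For $j\geq1$ let
$$Y_j:=\bigoplus_{|g|<j}(M^j_{W_g})_{j-|g|}\otimes g\ \oplus\ \bigoplus_{|g|=j}V_g\otimes g.$$

By Proposition 3.1(iv) and (v), $Y_j$ is spanned by part of a basis of $X^j_j$. Next, $V^j(g,\emptyset)$ maps onto $H_0(M^j_{W_g})$. For $|g|=j$ and $m\in(M^j_{W_g})_1$ we have $\partial(m\otimes g)\equiv\partial m\otimes g$ modulo $Y_j$. Hence $Y_j+\partial X^j_{j+1}=X^j_j$.

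For the inclusion $Y_iY_j\subseteq Y_{i+j}$, only products of two summands of the form $V_g\otimes g$ need to be examined. There are two cases.

Suppose that $g$ and $g'$ are vertices. If $W\cap W'\ne\emptyset$, then $W\cup W'$ is an interval of length less than $2s$, and each of its subintervals of length $s+1$ contains $W\cap W'$. So in (9) we always have $W\cap W'\subseteq W''$. Therefore
$$\#J''=\#(W\cap W')+\#(W\cup W')-\#W''=s-1,$$
and the product lies in $Y_2$.

Suppose that $g$ is a vertex and $g'$ is an edge. The product vanishes unless $W\cup W'=\mathbb Z/n$. In that case $W\cap W'=\emptyset$, so $J''=J'$ and the product lies in $Y_3$.

*Step 4: The ranks.* Lemma 4.2 now gives a DGA resolution with $\mathbb G_j\subseteq Y_j\subseteq X^j_j$. By Proposition 3.1(iii), a cell $g$ with $|g|\le j$ contributes at most
$$(j+1)^n\,j^{5n}\,r^{c(j+n)}\,d^{\#W_g}$$
to the rank of $X^j_j$. After enlarging $c$, this gives all the bounds except the finer one for $j=3$.

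For $j=3$, the cells with $|g|\le2$ contribute at most $d^{s+1}r^c$. For the $2$-cell, $V^3(g,\emptyset)$ has rank at most $d^n$. Each $V^3(g,J)$ with $\#J\ge s-1$ has rank at most $d^{n-\#J}r^c\le d^{s+2}r^c$. Finally, $S$ has $6rn$ variables, and we truncate $\mathbb G$ as in Section 1.1. □

## 5. Consequences for Betti numbers

### 5.1. Arbitrary DGA structures.

We can now prove the main result.

**Theorem 5.1.** *Let $\operatorname{char}\Bbbk=0$ and $s\ge2$. For every $r\ge2$ there is a squarefree monomial ideal $I'$ whose minimal free resolution is a standard graded DGA and which satisfies, with $d=2^r$,*
$$d^{s}\le\beta_1(I')\le d^{s}r^c,\qquad d^{s+1}\le\beta_2(I')\le d^{s+1}r^c,\qquad d^{2s+1}\le\beta_3(I')\le d^{2s+1}r^c.$$
*Moreover, $\beta_i(I')\le d^{2s+1}r^{ci}$ for all $i\geq1$. The constant $c$ depends only on $s$.*

*Proof.* Take $I$ and $\mathbb G$ from Proposition 4.1. Put
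$$\nu_j:=\operatorname{rank}\mathbb G_j-\beta_j(I),\qquad p_j:=j\big\lceil\nu_j^{1/j}\big\rceil.$$
Then $\binom{p_j}{j}\ge\nu_j$, and $p_j=0$ for $j>6rn$. Let $I'$ be the ideal given by Theorem 2.1. For $i\ge1$ we have $\beta_i(I')=\gamma_i+\gamma_{i-1}$, where
$$\gamma_0=1,\qquad\gamma_i=\beta_i(I)+2\sum_{j\ge i}\binom{p_j}{i}.$$
In particular $\beta_i(I')\ge\beta_i(I)$, which gives the lower bounds.

By Proposition 4.1,
$$\nu_1\le d^sr^c,\qquad\nu_2\le d^{s+1}r^c,\qquad\nu_3\le d^{s+2}r^c,\qquad\nu_j\le d^{2s+1}r^{cj}.$$
Both $(s+2)/3$ and $(2s+1)/4$ are at most $(s+1)/2$. Hence $p_1\le d^sr^c$, and $p_j\le d^{(s+1)/2}r^c$ for all $j\ge2$. As there are at most $6rn$ nonzero terms, it follows that $\gamma_1\le d^sr^c$ and $\gamma_2\le d^{s+1}r^c$.

Finally, $p_j\le d^{(2s+1)/j}r^c$ for all $j$. So $p_j^{\,i}\le d^{2s+1}r^{ci}$ for $j\ge i$, and thus $\gamma_i\le d^{2s+1}r^{ci}$. □

This determines the possible growth exponents of $\beta_3$ relative to $\beta_2$.

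**Corollary 5.2.** *Let $\operatorname{char}\Bbbk=0$. For a real number $\alpha\ge0$, the following are equivalent.*

*(i) There is a sequence of squarefree monomial ideals with minimal DGA resolutions such that $\beta_2\to\infty$ and $\beta_3=\beta_2^{\,\alpha+o(1)}$.*

*(ii) There is a sequence of arbitrary monomial ideals with this growth.*

*(iii) $\alpha\le2$.*

*In (i) it makes no difference whether the multiplications are standard graded or ungraded.*

For multigraded DGA structures, (1) forces $\alpha\le3/2$.

*Proof.* Either version of (i) implies (ii).

For (ii) ⇒ (iii) we prove (2). By polarization we may assume that the ideal is squarefree. By [Kat19, Proposition 3.4], for any multigraded, possibly non-associative multiplication on $\mathbb F$, the products $\mathbb F_1*(\mathbb F_1*\mathbb F_1)$ span $\mathbb F_3$ over the field of fractions. Hence $\beta_3\le\beta_1\beta_2$. Also $\beta_2\ge\beta_1-1$, since the second differential has rank $\beta_1-1$.

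For (iii) ⇒ (i), first let $0<\alpha<2$, and choose $s$ with $\alpha(s+1)<2s+1$. In the proof of Theorem 5.1, for large $r$, increase $p_1$ to $\lceil d^{(2s+1)/\alpha}\rceil$. This changes only $\gamma_1$. So $\beta_3=d^{2s+1+o(1)}$ and $\beta_2=d^{(2s+1)/\alpha+o(1)}$. The cases $\alpha=0$ and $\alpha=2$ follow by a diagonal argument. □

The first Kruskal–Katona inequality, $\beta_2\le\binom{\beta_1}2$, holds for all monomial ideals by the Taylor resolution. None of the others survives.

**Corollary 5.3.** *Let $\operatorname{char}\Bbbk=0$, $i\ge2$ and $\varepsilon>0$. There are squarefree monomial ideals with minimal DGA resolutions, with $\beta_i$ arbitrarily large, such that*
$$\beta_{i+1}\ge\beta_i^{\frac{i}{i-1}-\varepsilon}.$$

*Proof.* Put $m:=d^{s+1}$. The ideal generated by all products of $m-1$ out of $m$ variables has Betti vector $(1,m,m-1)$, so it has a minimal DGA resolution. Add $i-2$ copies of it, in disjoint sets of new variables, to the ideal $I'$ of Theorem 5.1. The minimal resolution of the sum is the tensor product of the minimal resolutions, and hence a DGA.

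The coefficient of $t^l$ in $(1+mt+(m-1)t^2)^{i-2}$ is $O(m^{\min(l,i-2)})$. We have $\beta_j(I')\le m^{1+o(1)}$ for $j\le2$, and $\beta_j(I')\le m^{2+o(1)}$ for $3\le j\le i$. So the sum satisfies
$$m^{i-1}\le\beta_i\le m^{i-1+o(1)},\qquad\beta_{i+1}\ge\beta_3(I')\,m^{i-2}\ge m^{\,i-1/(s+1)}.$$
Now take $s$ large, and then $r$ large. □

### 5.2. Multigraded DGA structures.

The argument of [Kat19] extends to resolutions which are not minimal. For $\mathbb G=\mathbb F$, the next statement is the implication (1) ⇒ (2) of [Kat19, Theorem 4.1].

**Proposition 5.4.** *Let $I$ be a nonzero proper squarefree monomial ideal over any field, and let $\mathbb G$ be a multigraded DGA resolution of $S/I$. Then there is a simplicial cone $\Delta$ with $\beta_i(I)\le f_i(\Delta)\le\operatorname{rank}\mathbb G_i$ for all $i$.*

*Proof.* Let $\mathbb K$ be the Koszul complex on the generators $m_a$ of $I$. It embeds into the Taylor resolution $\mathbb T$ as the span of the elements $(\prod_{a\in\tau}m_a/m_\tau)\,g_\tau$. Choose a multigraded DGA map $\mathbb K\to\mathbb G$ and a multigraded comparison map $\mathbb G\to\mathbb F$.

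Since $\mathbb F$ has a basis in squarefree multidegrees, each of its elements of multidegree $\prod_{a\in\tau}m_a$ is divisible by $\prod_{a\in\tau}m_a/m_\tau$. So the composite $\mathbb K\to\mathbb F$ extends to a comparison map $\mathbb T\to\mathbb F$. This map is surjective, as $\mathbb F$ is minimal.

Over the field of fractions $Q$, the image of $\mathbb K\otimes Q$ in $\mathbb G\otimes Q$ therefore maps onto $\mathbb F\otimes Q$. This image is a DGA over $Q$, finitely generated in degree one, with nonzero differential. By [Kat19, Proposition 4.2], the Hilbert function of such a DGA is the $f$-vector of a cone. □

**Example 5.5.** For the ideals $I'$ of Theorem 5.1, every multigraded DGA resolution $\mathbb G$ satisfies $\operatorname{rank}\mathbb G_2\ge\beta_3(I')^{2/3}$. Given $\varepsilon>0$, this exceeds $\beta_2(I')^{4/3-\varepsilon}$ for large $s$ and $r$, although the minimal resolution itself is a standard graded DGA.

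**Remark 5.6.** We do not have an exact description of all Betti vectors of squarefree monomial ideals with a minimal DGA resolution, and for $i\ge3$ we do not claim that the exponent in Corollary 5.3 is optimal. Our construction needs characteristic zero in Lemma 3.2, and the projective dimension of our ideals is unbounded. We do not know whether Theorem 5.1 has an analogue in a fixed positive characteristic or in bounded projective dimension.
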